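# The exact stable range for natural operators of a linear connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janyška and Markl described the natural operators of a linear connection and $d$ vector fields on manifolds of dimension at least $2d-1$. We show that their description holds exactly in dimensions $\ge d$ for torsion-free connections, and exactly in dimensions $\ge\lfloor 3d/2\rfloor$ for general connections. We also find the exact ranges for trace-free operators and for arbitrary tensor fields. For torsion-free connections we give a basis of the identities in the first unstable dimension. Finally, we count the operators in every dimension, exactly and asymptotically.

## 1. Known and new results

As in [JM1, M1], natural operators are coordinate-independent polynomial differential operators of finite order. We treat two cases: **(S)** symmetric (torsion-free) connections, and **(G)** general connections.

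Let $\mathcal N_m(d)$ be the space of natural operators on $m$-manifolds that depend on a connection, are multilinear in vector fields $X_1,\dots,X_d$, and take values in vector fields. Let $\mathcal G(d)$ be the graph space $\mathrm{Gr}[\mathcal K](d)$ of [JM1, JM2], recalled in §2. Let $\mathcal T(d)\subset\mathcal G(d)$ be the span of the trees, that is, of the expressions without traces. Contraction of indices gives a surjection
$$\mathrm{ev}_m:\mathcal G(d)\to\mathcal N_m(d).$$

### Previous results

In case (S), Janyška and Markl [JM1] proved the following for $m\ge 2d-1$:

- $\mathcal N_m(d)\cong\mathcal G(d)$ (Theorem F);
- the Bianchi–Ricci identities are the only relations among the generators (Theorem D);
- every operator can be written in the generators without raising its order in the vector fields (Theorem C).

They use the same bound in case (G) [JM2], as does Markl for trace-free operators [M1, §7]. I know of no better stated bound. Markl's general criterion [M2, Propositions 4.8–4.9] counts edges, with a saving for fully symmetric vertices. Applied directly to $\mathcal G(d)$, it gives $\lfloor(3d-1)/2\rfloor$ in case (S) and still $2d-1$ in case (G).

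Below the stable range, the case $m=1$ is known: one obtains the Novikov operad, of dimension $\binom{2d-2}{d-1}$ [DL, DMS]. It is remarked in [DMS], with reference to [BL], that no similar description seems to exist for fixed $m>1$, even for the flat connection. The first dimensional identities are known in Riemannian and Fedosov geometry [GPS, NN, GMN].

### New results

**Theorem 1 (exact stable ranges).** *Let $d\ge2$ and $m\ge1$. The map $\mathrm{ev}_m$ is injective on the indicated space if and only if the indicated inequality holds.*

| | all graphs $\mathcal G(d)$ | trees $\mathcal T(d)$ |
|---|---|---|
| (S) | $m\ge d$ | $m\ge d-1$ |
| (G) | $m\ge\lfloor 3d/2\rfloor$ | $m\ge d$ |

Consequently, Theorems D and F of [JM1] hold if and only if $m\ge d$. In §7 we also remove the dimension hypothesis from their Theorem C and from their characterization of generating systems.

In case (S), regard the curvature $R$ as an endomorphism-valued 2-form. The iterated exterior covariant derivatives of a vector field are the vector-valued forms
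$$X^{[2j]}=R^jX,\qquad X^{[2j+1]}=R^j\wedge\nabla X .$$
For $\alpha\in\mathbb N^d$ with $|\alpha|\le d$, put
$$\Omega_\alpha=X_1^{[\alpha_1]}\wedge\dots\wedge X_d^{[\alpha_d]}\in\Omega^{|\alpha|}(M;\Lambda^dTM).$$
Let $I_\alpha$ be obtained by contracting all its form indices with vector indices. It vanishes when $m<d$.

**Theorem 2 (the first identities).** *In case (S), the elements $I_\alpha$ with $|\alpha|=d-1$ form a basis of $\ker \mathrm{ev}_{d-1}$. Thus*
$$\dim\mathcal N_{d-1}(d)=\dim\mathcal G(d)-\binom{2d-2}{d-1}.$$

For example, $I_{(1,0)}$ is a multiple of $(\operatorname{div}X_1)X_2-\nabla_{X_2}X_1$.

For $n\ge2$, define the following kernels of symmetrization:
$$K_n(A)=\begin{cases}\ker(S^{n-2}A\otimes S^2A\to S^nA)&\text{in case (S)},\\ \ker(S^{n-2}A\otimes A\otimes A\to S^nA)&\text{in case (G)}.\end{cases}$$

**Theorem 3 (size in every dimension).** *Fix $m\ge1$ and put $\rho_m=(m+1)^{m+1}/m^{m-1}$.*

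*(a) The number $\dim\mathcal N_m(d)$ is given by formula (6) below. As $d\to\infty$,*
$$\dim\mathcal N_m(d)\sim C_m\,d^{-m^2/2}\rho_m^{\,d},$$
*where*
$$C_m=\frac{m^{m^2+1}\prod_{j=1}^{m-1}j!}{(2\pi)^{m/2}(m+1)^{3/2}(2m+1)^{(m^2-1)/2}}\ \prod_{n\ge2}\bigl(1-(m+1)^{1-n}\bigr)^{-m\dim K_n(\mathbb R^m)} .$$

*(b) Let $\nabla$ be any connection on any $m$-manifold. Let $c_d$ be the dimension of the span of the $d$-linear operations on its vector fields obtained by iterating $(X,Y)\mapsto\nabla_XY$. Then $c_d$ lies between two positive multiples of $d^{-m^2/2}\rho_m^{\,d}$, with constants depending only on $m$.*

So the algebra of vector fields under $\nabla$ always has PI-exponent $\rho_m$; on a surface this is $27/2$. The number $\rho_m$ is familiar as an upper bound for the exponent of the Lie algebra of vector fields (see [R, Mi]). We make no claim about that Lie algebra.

The first column of Theorem 1 is a special case of a result on arbitrary tensors. Consider operators multilinear in tensor fields $\Phi_1,\dots,\Phi_d$, where $d\ge1$ and $\Phi_i$ has $p_i$ upper and $q_i$ lower indices. Let the value have $p_0$ upper and $q_0$ lower indices. Put
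$$U=q_0+\sum_{i\ge1} p_i,\qquad L=p_0+\sum_{i\ge1} q_i,\qquad w=U-L .$$
There are no nonzero operators if $w<0$, so assume $w\ge0$.

**Theorem 4 (arbitrary tensors).** *Evaluation of graphs is an isomorphism onto the natural operators in dimension $m$ if and only if $m\ge U$ in case (S), and if and only if $m\ge U+\lceil w/2\rceil$ in case (G).*

For $\mathcal N_m(d)$ we have $U=d$, $L=1$ and $w=d-1$.

## 2. Reduction to Schur functors

This section puts classical material in the form we need. Let $V=\mathbb R^m$.

A chart centred at a point is *normal* if $\Gamma^i_{jk}(y)y^jy^k=0$. Normal charts exist and are unique up to $GL(V)$. In such a chart, the derivatives
$$N_n=\partial^{n-2}\Gamma(0)\in V\otimes K_n(V^*)\qquad\text{and}\qquad \partial^u\Phi_i(0)$$
define natural polynomial tensors. Any finite family of them can be prescribed freely, by taking $\Gamma$ and the $\Phi_i$ polynomial. Hence natural operators are exactly the $GL(V)$-equivariant polynomials in these tensors that are linear in the jet of each $\Phi_i$. This is the replacement theorem [VT]; see also [KMS, §28] and [JM1, §1].

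The space of natural operators is therefore $P(V,V^*)^{GL(V)}$, where
$$P(A,B)=A^{\otimes L}\otimes B^{\otimes U}\otimes S(A)^{\otimes d}\otimes\bigotimes_{n\ge2}S\bigl(B\otimes K_n(A)\bigr).$$
A *type* $\tau=(u_1,\dots,u_d;k_2,k_3,\dots)$ specifies the degrees in these symmetric algebras, and so a summand $P_\tau$. Invariance under scalars forces $P_\tau$ to have equal degrees in $A$ and $B$. Thus only types with
$$\sum_i u_i+\sum_n(n-1)k_n=w \tag{1}$$
matter, and we assume (1) from now on.

A *graph* of type $\tau$ has the following vertices:

- for each $\Phi_i$, a vertex with $p_i$ outputs, $q_i$ inputs and $u_i$ further symmetric inputs;
- an anchor with $p_0$ inputs and $q_0$ outputs;
- for each $n$, $k_n$ unlabelled *connection vertices* with one output and $n$ inputs, decorated by the $\Sigma_n$-module $\mathcal K(n)$ corresponding to $K_n$.

Its edges match outputs bijectively with inputs. The graphs span a finite-dimensional space $\mathcal G=\bigoplus_\tau\mathcal G_\tau$, and $\mathrm{ev}_m$ contracts indices along edges. For vector fields this is $\mathcal G(d)$. To *alternate* a graph over a set of edges means to sum, with signs, over all permutations of their heads.

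Let $\ell(\lambda)$ be the number of rows of a partition $\lambda$. Let $g_\lambda$ be the multiplicity of $S_\lambda A\otimes S_\lambda B$ in $P(A,B)$.

**Lemma 5.** *The map $\mathrm{ev}_m$ is onto, type by type. Its kernel is spanned by graphs alternated over $m+1$ edges, decreases as $m$ grows, and has dimension $\sum_{\ell(\lambda)>m}g_\lambda$.*

*Proof.* Let $e$ be the common degree of $P_\tau$ in $A$ and $B$, and let $M_\tau$ be its multilinear part. Then
$$P_\tau(A,B)=M_\tau\otimes_{\Sigma_e\times\Sigma_e}(A^{\otimes e}\otimes B^{\otimes e}).$$
The module $M_\tau$ is spanned by collections of decorated vertices with numbered inputs and outputs. So $\mathcal G_\tau=M_\tau\otimes_{\Sigma_e\times\Sigma_e}\mathbb R[\Sigma_e]$, and $\mathrm{ev}_m$ is induced by
$$\mathbb R[\Sigma_e]\to(V^{\otimes e}\otimes V^{*\otimes e})^{GL(V)}.$$
By Schur–Weyl duality this map is onto. Its kernel is the sum of the matrix blocks with $\ell(\lambda)>m$, which is the ideal generated by the alternator on $m+1$ letters. Tensoring with $M_\tau$ is exact, and the block of $\lambda$ contributes the multiplicity of $S_\lambda A\otimes S_\lambda B$ in $P_\tau$. ∎

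We must therefore find the largest $\ell(\lambda)$ with $g_\lambda\ne0$. In case (S), the upper bound is a count of the indices that can be alternated, as in [GPS, NN, GMN]. In case (G), this count gives only $2d-1$, whether applied to upper or to lower indices. The main point will be that the two cannot be large at the same time.

## 3. Proof of Theorem 4

For a polynomial functor $F$, let $\ell(F)$ be the largest number of rows of a constituent. We use plethystic notation [Mac, Chapter I], with an alphabet $z$ and single variables $x,t$. We have
$$s_\lambda[z-t]=\sum_j(-t)^js_{\lambda/(1^j)}[z]=(-t)^{\ell(\lambda)}s_{\bar\lambda}[z]+\text{lower powers of }t, \tag{2}$$
where $\bar\lambda$ is $\lambda$ without its first column. Thus, if $F$ has character $f$, then $\ell(F)=\deg_tf[z-t]$, and the leading coefficient determines the longest constituents. In particular $\ell(F\otimes F')=\ell(F)+\ell(F')$.

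We also use the Cauchy formula
$$S^k(B\otimes C)=\bigoplus_{\nu\vdash k}S_\nu B\otimes S_\nu C.$$

### Case (S)

By Pieri's rule, $K_2=0$, $K_3=S_{(2,1)}$ and $\ell(K_n)\le2$. If $S_\lambda A$ occurs in $P_\tau$, then (1) gives
$$\ell(\lambda)\le L+\#\{i:u_i>0\}+2\sum_{n\ge3}k_n\le L+w=U. \tag{3}$$
So $\mathrm{ev}_m$ is injective for $m\ge U$.

Let $U\ge1$; we compute the kernel for $m=U-1$. Equality in (3) requires all $u_i\le1$ and $k_n=0$ for $n\ge4$. Put $s=\sum u_i$ and $k=k_3$, so that $s+2k=w$. There are $\binom ds$ such types for given $s$ and $k$, and for each of them
$$P_\tau=\bigoplus_{\nu\vdash k}\Bigl(A^{\otimes(L+s)}\otimes S_\nu(S_{(2,1)}A)\Bigr)\otimes\Bigl(B^{\otimes U}\otimes S_\nu B\Bigr).$$

The leading term of $s_{(2,1)}[z-t]$ is $t^2s_1[z]$. Hence the character of the first bracket, evaluated at $z-t$, has leading term $(-t)^Us_\nu[z]$. By (2), that bracket has exactly one constituent with $U$ rows, namely $\lambda=\nu+(1^U)$, and it occurs once.

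The multiplicity of $S_\lambda B$ in the second bracket is the number of standard tableaux of shape $\lambda/\nu$. This shape is a disjoint union of columns, one for each value taken by $(\nu_1,\dots,\nu_U)$. So the multiplicity is the number of distinct rearrangements of $(\nu_1,\dots,\nu_U)$. Summing over $\nu$ counts all vectors in $\mathbb N^U$ with sum $k$. Therefore
$$\dim\ker\mathrm{ev}_{U-1}=\sum_{s+2k=w}\binom ds\binom{U+k-1}{k}=[x^w]\,\frac{(1+x)^d}{(1-x^2)^U}. \tag{4}$$
This is positive because $d\ge1$, which settles case (S).

### Case (G)

Now $K_2=\Lambda^2$ and $\ell(K_n)\le3$.

**Lemma 6.** *Let $\nu\vdash k$. Then $\ell(S_\nu\circ\Lambda^2)\le k+\nu_1$. If $\nu=(a,1^b)$, then $S_\nu(\Lambda^2A)$ contains $S_{(b+1,1^{k+a-1})}A$.*

*Proof.* We have $e_2[z-t]=e_2[z]-te_1[z]+t^2$, so
$$s_\nu\bigl[e_2[z-t]\bigr]=\sum_\kappa t^{2|\nu/\kappa|}\,s_\kappa\bigl[e_2[z]-te_1[z]\bigr],$$
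where $\nu/\kappa$ runs over horizontal strips. The term of $\kappa$ has degree at most $2|\nu/\kappa|+|\kappa|=k+|\nu/\kappa|\le k+\nu_1$. This proves the first claim.

By (2), for nonempty $\lambda$ the polynomial $s_\lambda[x-t]$ vanishes unless $\lambda$ is a hook, and
$$s_{(a,1^b)}[x-t]=(x-t)x^{a-1}(-t)^b.$$
Since $e_2[1-t]=t^2-t$, for $\nu=(a,1^b)$ we get
$$s_\nu\bigl[e_2[1-t]\bigr]=(t^2-t)\,t^{2a-2}(-t)^b=(1-t)(-t)^{k+a-1}.$$
So exactly one hook occurs in $s_\nu[e_2]$, and it has $k+a$ rows. It has $2k$ boxes, so its first row has length $b+1$. ∎

*Upper bound.* Suppose $S_\lambda A\otimes S_\lambda B$ occurs in $P_\tau$. It arises from some summand $S_\nu B\otimes S_\nu(\Lambda^2A)$ of $S^{k_2}(B\otimes\Lambda^2A)$. Put $k'=\sum_{n\ge3}k_n$. The $A$-side and the $B$-side give, respectively,
$$\ell(\lambda)\le L+\sum u_i+(k_2+\nu_1)+3k',\qquad \ell(\lambda)\le U+\ell(\nu)+k'.$$
Add these inequalities, and use $\nu_1+\ell(\nu)\le k_2+1$ and (1):
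$$2\ell(\lambda)\le U+L+1+\sum u_i+2k_2+4k'\le U+L+1+2w=2U+w+1 .$$
Hence $\ell(\lambda)\le U+\lceil w/2\rceil$.

*Sharpness.* If $w=0$, take $\lambda=(1^U)$. Otherwise take the type with $k_2=w$, and put
$$a=\lceil w/2\rceil,\quad b=\lfloor w/2\rfloor,\quad \nu=(a,1^b),\quad \lambda=(b+1,1^{U+a-1}).$$
By Lemma 6 and Pieri's rule, $S_\lambda A$ occurs in $A^{\otimes L}\otimes S_\nu(\Lambda^2A)$. Since $a\le b+1\le U+a$, we have $\nu\subset\lambda$. Also $|\lambda|=U+w$, so $S_\lambda B$ occurs in $B^{\otimes U}\otimes S_\nu B$. Thus $g_\lambda>0$ and $\ell(\lambda)=U+\lceil w/2\rceil$.

This proves Theorem 4 and the first column of Theorem 1. ∎

## 4. Proof of Theorem 2

We prove a slightly stronger statement, needed in §5.

**Proposition 7.** *In case (S), consider operators on $d\ge1$ vector fields with values in functions ($L=0$) or in vector fields ($L=1$). The $I_\alpha$ with $|\alpha|=d-L$ form a basis of $\ker\mathrm{ev}_{d-1}$. They are linearly independent as operators in dimension $d$.*

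*Proof.* At the centre of a normal chart, $\nabla X=\partial X$, and $R$ is obtained by alternating two indices of $N_3$. So $I_\alpha$ is an element of $\mathcal G$, and it lies in $\ker\mathrm{ev}_{d-1}$.

Here $U=d$. By (4), the kernel has dimension $[x^{d-L}](1-x)^{-d}$, which is the number of indices $\alpha$. Since $\mathrm{ev}_d$ is injective, it suffices to show that every graph alternated over $d$ edges equals, in dimension $d$, a combination of the $I_\alpha$.

Take a nonzero such element. At most one alternated edge enters each vector-field vertex, at most two enter each connection vertex, and at most $L$ enter the anchor. By (3), the following all hold:

- every $u_i\le1$, and every connection vertex has three inputs;
- all inputs of the anchor and of the vector-field vertices are alternated;
- exactly two inputs of each connection vertex are alternated.

The elements of $\mathcal K(3)$ that are skew in two given inputs form a line, spanned by the curvature. So we may take each connection vertex to be $R$, with its two form indices alternated.

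Delete the alternated edges and the anchor. Each curvature vertex now has one input, and each vector-field vertex has none. What remains is a union of $d$ directed paths starting at $X_1,\dots,X_d$, together with some cycles of curvature vertices. The paths end at the tails of the deleted edges. Our element is therefore a multiple of the contraction of
$$\operatorname{tr}R^{j_1}\wedge\dots\wedge\operatorname{tr}R^{j_r}\wedge\Omega_\beta$$
for some $\beta$ and $j_1,\dots,j_r$.

An endomorphism $Q$ of an $m$-dimensional space satisfies
$$(\operatorname{tr}Q)\;Y_1\wedge\dots\wedge Y_m=\sum_i Y_1\wedge\dots\wedge QY_i\wedge\dots\wedge Y_m. \tag{5}$$
For $m=d$ this gives $\operatorname{tr}R^j\wedge\Omega_\beta=\sum_i\Omega_{\beta+2j\varepsilon_i}$, where $\varepsilon_i$ is the $i$th unit vector. Applying this repeatedly removes all the traces. ∎

## 5. Trees: the second column of Theorem 1

In a graph of $\mathcal G(d)$, every vertex except the anchor has one output. So the graph consists of a tree rooted at the anchor and some *wheels*, that is, components containing one directed cycle.

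### Necessity

Let $T$ be the torsion. In cases (G) and (S) respectively, consider
$$\sum_{\sigma\in\Sigma_d}\operatorname{sgn}(\sigma)\,T(\cdots T(T(X_{\sigma1},X_{\sigma2}),X_{\sigma3})\cdots,X_{\sigma d})
\qquad\text{and}\qquad X_d^{[d-1]}(X_1,\dots,X_{d-1}).$$
Both are nonzero in $\mathcal T(d)$. Indeed, two terms have the same underlying tree only when they differ by exchanges of skew arguments of $T$ or $R$, and such terms are equal. The first expression is tensorial and alternating in $d$ fields, and the second in $d-1$ fields. So they vanish for $m<d$ and $m<d-1$ respectively.

### Sufficiency in case (S)

Suppose $I\in\mathcal T(d)\cap\ker\mathrm{ev}_{d-1}$. By Proposition 7, $I=\sum_{|\alpha|=d-1} c_\alpha I_\alpha$.

Fix $i$. Let $M'$ be a $(d-1)$-manifold with a symmetric connection, and give $\mathbb R\times M'$ the product connection. Take $X_i=\partial_t$, where $t$ is the coordinate on $\mathbb R$, and let the other fields be lifted from $M'$.

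Every tree vanishes on these data. Either the vertex $X_i$ has an input, and the constant field $\partial_t$ is differentiated. Or, since $d\ge2$, it is inserted into a tensor pulled back from $M'$.

In dimension $d$, the contraction $\Lambda^{d-1}V^*\otimes\Lambda^dV\to V$ is an isomorphism, so $\sum c_\alpha\Omega_\alpha=0$ on these data. Moreover $X_i^{[j]}=0$ for $j>0$. Hence
$$\sum_{\alpha:\ \alpha_i=0}c_\alpha\,\Omega_{\alpha'}=0\quad\text{on }M',$$
where $\alpha'$ omits the $i$th entry. Proposition 7, with $d-1$ fields and $L=0$, gives $c_\alpha=0$ whenever $\alpha_i=0$. Every $\alpha$ has a zero entry, since $|\alpha|=d-1$. So $I=0$.

### Sufficiency in case (G)

Write a nonzero element of $\mathcal T(d)$ as $x=\sum_tx_t$, summed over underlying trees. The leaves are labelled vector-field vertices, so these trees have no automorphisms. Thus $x_t$ lies in the tensor product of the spaces $\mathcal K(n)$ over the connection vertices of $t$. Fix $t$ with $x_t\ne0$.

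The *subtree of $v$* consists of $v$ and all vertices from which a directed path leads to $v$. Connection vertices have at least two inputs, so every subtree has more leaves than connection vertices. Working from the leaves to the root, we can therefore choose distinct leaves $\iota(v)$, one in the subtree of each connection vertex $v$.

Colour the edge leaving $X_i$ by $i$, and the edge leaving a connection vertex $v$ by the label of $\iota(v)$. Each colour is used once or twice. The edges entering any one vertex have distinct colours, because they come from disjoint subtrees.

The polynomial $\mathrm{ev}_d(x)$ is a sum over trees and over colourings of their edges by indices $1,\dots,d$. Define the *profile* of a coloured vertex to consist of its kind ($X_i$ or $N_n$), its output colour, and its multiset of input colours. The linear relations among tensor components only permute lower indices, so the polynomial ring is graded by multisets of profiles. Take the vector component of $\mathrm{ev}_d(x)$ given by our root colour, and then its homogeneous part with the profiles of our coloured tree $t$.

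We claim that no other coloured tree $t'$ contributes to this part. The vertices of $t$ have distinct profiles, so $t'$ has the same vertices and the same coloured half-edges. Hence, for some set $S$ of connection vertices, $t'$ arises from $t$ by exchanging the heads of the edges leaving $v$ and $\iota(v)$, for each $v\in S$.

Suppose $S\neq\emptyset$, and choose $v\in S$ with no other element of $S$ in its subtree. On the path from $\iota(v)$ to $v$, all edges after the first are unchanged. The output of $v$ now enters the head of that first edge. This creates a directed cycle, which is impossible in a tree. The claim follows.

So this homogeneous part is just the contribution of $x_t$ with our colouring. For distinct input colours, the components of $N_n$ with a given profile span a copy of $\mathcal K(n)$. Different vertices use disjoint sets of variables. The contribution is therefore nonzero, and $\mathrm{ev}_d(x)\ne0$. This completes the proof of Theorem 1. ∎

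By the Leibniz rule, every multilinear word in $\nabla$ and the Lie bracket defines an element of $\mathcal T(d)$. The two expressions used to prove necessity are combinations of such words. We obtain the optimal form of the statement on relations in [M1, §7].

**Corollary 8.** *A multilinear identity of degree $d\ge2$ in $\nabla$ and $[\,,]$ that holds for all connections in dimension $d$ holds in every dimension. For symmetric connections, dimension $d-1$ suffices. Neither bound can be lowered.*

## 6. Proof of Theorem 3

### Part (a)

Put
$$f(x)=\frac{\sum_ix_i^{-1}}{\prod_i(1-x_i)},\qquad E(x)=\prod_{n\ge2}\ \prod_{i=1}^m\ \prod_\mu\bigl(1-x^\mu/x_i\bigr)^{-1},$$
where $\mu$ runs over the weights of $K_n(\mathbb R^m)$ with multiplicity. The character of $P(V,V^*)$ is $(\sum x_i)f^dE$, expanded by total degree. Weyl's integration formula gives
$$\dim\mathcal N_m(d)=\frac1{m!}\,\mathrm{CT}\Bigl[\prod_{i\ne j}\Bigl(1-\frac{x_i}{x_j}\Bigr)\Bigl(\sum_ix_i\Bigr)f(x)^d\,E(x)\Bigr], \tag{6}$$
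where CT denotes the constant term.

The monomial $x^\mu/x_i$ has degree $n-1$, and $\dim K_n(\mathbb R^m)$ grows polynomially in $n$. So all the series converge absolutely and uniformly on the torus $x_j=re^{i\theta_j}$ for $0<r<1$. The constant term is the average over this torus.

Choose $r=1/(m+1)$. Then $f(r,\dots,r)=\rho_m$, and
$$\varphi(\theta):=\frac{f(re^{i\theta})}{\rho_m}=\Bigl(\frac1m\sum_je^{-i\theta_j}\Bigr)\prod_j\frac{1-r}{1-re^{i\theta_j}} .$$
This is the characteristic function of the random vector $G-\varepsilon_J$. Here $J$ is uniform on $\{1,\dots,m\}$, the coordinates of $G$ are geometric with mean $1/m$ and variance $(m+1)/m^2$, and all these variables are independent.

The vector has mean zero and covariance matrix
$$\Sigma=\frac{2m+1}{m^2}\,\mathrm{Id}-\frac1{m^2}\mathbf 1\mathbf 1^{T}.$$
Its eigenvalues are $a=(2m+1)/m^2$ on $\mathbf 1^\perp$ and $b=(m+1)/m^2$ on $\mathbf 1$. Also $|\varphi(\theta)|<1$ for $0\ne\theta\in[-\pi,\pi]^m$. Hence $|\varphi(\theta)|\le e^{-c|\theta|^2}$ on this cube for some $c>0$.

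Put $\Delta(\theta)=\prod_{j<k}(\theta_j-\theta_k)$. The first product in (6) equals $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2$, which is at most $\Delta(\theta)^2$. Substituting $\theta=y/\sqrt d$ and using dominated convergence, we get
$$\frac{\dim\mathcal N_m(d)}{d^{-m^2/2}\rho_m^d}\longrightarrow\frac{mr\,E(r,\dots,r)}{m!\,(2\pi)^m}\int_{\mathbb R^m}\Delta(y)^2e^{-y^T\Sigma y/2}\,dy .$$

The classical Gaussian integral is $\int\Delta^2e^{-|y|^2/2}dy=(2\pi)^{m/2}\prod_{j=1}^mj!$. The function $\Delta^2$ has degree $m(m-1)$ and depends only on the projection to $\mathbf 1^\perp$. Rescaling the two eigenspaces shows that our integral is the classical one times $a^{-(m^2-1)/2}b^{-1/2}$. Substituting the values of $r$, $a$ and $b$ gives $C_m$. ∎

### Part (b)

The upper bound follows from (a) in case (G).

For the lower bound, work in a chart. The part of a $d$-linear word of total order $d-1$ in the vector fields is the same word for the flat connection. So every identity of $\nabla$ is an identity of the flat connection, and it suffices to treat flat $\mathbb R^m$.

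There, every tree without connection vertices is a combination of words. This well-known fact follows by induction from
$$\partial^uX(Y_1,\dots,Y_u)=\nabla_{Y_1}\bigl(\partial^{u-1}X(Y_2,\dots,Y_u)\bigr)-\sum_{j\ge2}\partial^{u-1}X(Y_2,\dots,\nabla_{Y_1}Y_j,\dots,Y_u).$$

Let $\mathcal N^0_m(d)$ be the space of operators given by graphs without connection vertices, with wheels allowed. Its dimension is given by (6) with $E=1$. By the proof of (a), this is asymptotic to a positive multiple of $d^{-m^2/2}\rho_m^d$. It thus suffices to prove
$$c_{d+2m}\ge\dim\mathcal N_m^0(d).$$

We use Razmyslov's idea of absorbing traces into alternating polynomials [R]. Introduce fields $Y_1,\dots,Y_m,Z_1,\dots,Z_m$ and the endomorphisms $H_j(Y)=\partial^2Z_j(Y,\cdot)$. For $O\in\mathcal N^0_m(d)$ put
$$F(O)=\sum_{\sigma\in\Sigma_m}\operatorname{sgn}(\sigma)\,H_m(Y_{\sigma m})\cdots H_1(Y_{\sigma1})\,O(X_1,\dots,X_d).$$

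*The map $F$ is injective.* If $O\ne0$, choose the $X_i$ so that its value $v_1$ at the origin is nonzero. Extend $v_1$ to a basis $v_1,\dots,v_m$, and put $v_{m+1}=v_1$ and $Y_j=v_j$. Choose $Z_j$ with $\partial^2Z_j(v_j,v_j)=v_{j+1}$ and all other second derivatives in this basis equal to zero. Only $\sigma=\mathrm{id}$ contributes, and $F(O)$ takes the value $v_1$ at the origin.

*Each $F(O)$ is a combination of trees.* We may assume that $O$ is a tree multiplied by wheels. Each wheel equals $\operatorname{tr}Q$, where $QY$ is a tree having $Y$ as a leaf. Suppose that $h$ is a combination of trees having the $Y_j$ as leaves, and that $h$ is alternating in the $Y_j$. By (5),
$$(\operatorname{tr}Q)\,h(Y_1,\dots,Y_m)=\sum_jh(Y_1,\dots,QY_j,\dots,Y_m),$$
which is again of this form. So the wheels can be absorbed one at a time.

Thus $F$ embeds $\mathcal N_m^0(d)$ in the span of the words of degree $d+2m$. ∎

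## 7. Arbitrary generating systems

We now transfer the results to the generators of [JM1], in case (S). Let $\mathsf D_n$ and $\mathsf V_n$ be as in their Theorem A. By (1), in a normal chart they have the following form:

- $\mathsf D_n$ is one connection vertex, decorated by a generator of $\mathcal K(n)$, plus terms with at least two connection vertices. It differentiates no vector field.
- $\mathsf V_n$ is $\partial^{n-1}X_n(X_1,\dots,X_{n-1})$ plus terms with at least one connection vertex. These terms have lower order in $X_n$ and order zero in the other fields.

By Lemma 5 we may regard them as elements of $\mathcal G(n)$ of this form. A *Bianchi–Ricci identity* takes an element of the group ring that annihilates the leading term of a generator, applies it to the generator, and expresses the result in $\mathcal G(n)$ as an iteration with more connection vertices.

**Proposition 9.** *The following hold in every dimension $m$.*

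*(i) An operator of total order $a$ in the vector fields is a linear combination of iterations whose factors $\mathsf V_{q_1},\dots,\mathsf V_{q_t}$ satisfy $q_1+\dots+q_t\le a+t$.*

*(ii) The space of relations among iterations, modulo the Bianchi–Ricci identities and the obvious relations, is isomorphic to $\ker\mathrm{ev}_m$. In particular, it is zero if and only if $m\ge d$.*

*(iii) Natural $(1,n)$-tensors $\mathsf U_n$, $n\ge3$, generate all natural $(1,n)$-tensors, $n\geq3$, under iteration if and only if, for every $n$, the part of $\mathsf U_n$ linear in $N_n$ is an injective map $V\otimes K_n(V^*)\to V\otimes V^{*\otimes n}$.*

Parts (i), (ii) and (iii) extend Theorems C, D and B of [JM1], respectively, to all dimensions.

*Proof.* Let $\mathcal C(d)$ be the space of contraction schemes in the generators, that is, formal iterations modulo the obvious relations. Let $\Psi:\mathcal C(d)\to\mathcal G(d)$ be substitution. Filter both spaces by the number of connection vertices; these filtrations are finite.

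The associated graded map $\pi$ replaces each generator by its leading term. It is onto, type by type. Its kernel is spanned by annihilators of leading terms applied at a single vertex. The difference $\Psi-\pi$ increases the number of connection vertices and increases no $u_i$.

Lift a graph through $\pi$, subtract the image of the lift under $\Psi$, and repeat. The process terminates. This shows that $\Psi$ is onto and, with Lemma 5, proves (i).

The Bianchi–Ricci identities, inserted at single vertices of schemes, lie in $\ker\Psi$, and their leading parts span $\ker\pi$. By induction along the filtration they span $\ker\Psi$. Since $\ker(\mathrm{ev}_m\Psi)/\ker\Psi\cong\ker\mathrm{ev}_m$, this proves (ii).

For (iii), suppose the linear part of $\mathsf U_n$ kills some $z\ne0$. Take a connection with $N_n=z$ and all other normal tensors zero at the origin. Every $\mathsf U_j$ with $j\le n$ vanishes there. By (1), no $\mathsf U_j$ with $j>n$ can occur in an expression for $N_n$. So $N_n$ is not an iteration.

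Conversely, an injective linear part has an equivariant left inverse, by complete reducibility. By Schur–Weyl duality, this inverse is a combination of permutations of the arguments, possibly composed with a map $\mathsf U\mapsto\operatorname{Tr}_j(\mathsf U)X_j$. Hence $N_n$ is an iteration of $\mathsf U_n$ and the $N_j$ with $j<n$. Induction on $n$ and Lemma 5 finish the proof. ∎

The proofs of (i) and (ii) apply equally to the families of generators in [JM2], using all linear relations among their leading terms. The threshold in (ii) then becomes $\lfloor3d/2\rfloor$.
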